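# Clusters of infection among colliding agents: uniform bounds and an exact size distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of an infection without immunity among colliding disks have suggested that no giant cluster of infection ever forms, and that one exponent governs all moments of the cluster size distribution. For hard disks in equilibrium at any activity, we prove that cluster sizes stay bounded in probability uniformly in the rate of infection, if the time of infection has an arbitrarily small random spread. Without this spread, we exhibit a motion that carries a giant cluster. For a fixed time of infection and hard or soft disks, we prove that every moment equals the infected fraction up to logarithmic factors. For well-mixed agents we find the whole distribution. It is the same at the threshold and at every higher rate, and its first three moments are in the ratio $1:2:e^2-1$.

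## 1. Introduction

A health service that follows an outbreak groups the active cases which can be traced to one another, and reports the number and sizes of these **clusters**. González, Herrmann and Araújo [1] defined this quantity in an SIS (susceptible-infected-susceptible) model whose agents are colliding disks [2]. Their simulations led to two claims. The first is that no giant cluster forms, however large the rate of infection $\lambda$. The second is that near the threshold the $k$-th moment of the cluster size distribution behaves as $m_k(\lambda-\lambda_c)^\beta$, where $\beta$ is the exponent of the infected fraction. At low density they fitted $m_0:m_1:m_2=1:2:6$. We know of no proof of either claim and no derivation of these amplitudes.

Later work on mobile agents has concentrated on steady states, survival and the speed of spreading [3–5]. Two other lines are closer to our problem. In kinetic theory, the set of hard spheres joined to a given one by time-ordered collisions has been bounded in the low-density limit [6,7]. That set grows with the time allowed, so such bounds cannot be uniform in $\lambda$. In contact tracing, clusters have been described by Yule processes and random recursive trees [8,9], for epidemics that do not deplete the susceptibles. We borrow both descriptions, but work at fixed density or in the endemic state.

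We find that the first claim holds in a stronger form when the time of infection is random. The fraction of agents in clusters larger than $s$ vanishes as $s\to\infty$, uniformly in $\lambda$ (Theorem 1). With an exactly fixed time it can fail for special initial data (Proposition 1). We prove the equality of exponents for moments of every order, directly for Newtonian motion (Theorem 2). Finally, for well-mixed agents we compute the distribution, all its amplitudes and the size of the largest cluster (Theorem 3).

## 2. Model

Disks of unit diameter and mass move by Newton's laws on a torus of integer side $L\ge4$. They are either *hard*, or *soft* with the truncated Lennard-Jones potential $\varphi_0(r^{-12}-2r^{-6}+1)$ for $r\le1$ used in [1,2]. A *collision* is an instant at which two disks come into contact. Almost surely the motion is defined for all times and its collisions are isolated (see [10] for hard disks).

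The configuration $\omega$ has the grand canonical Gibbs law at unit temperature and any activity $z>0$. This law is invariant under the motion and under translations. For $p=(x,v)$ put $dp=(2\pi)^{-1}e^{-|v|^2/2}\,dx\,dv$. The definition of the law gives, for $f\ge0$,

$$
E\sum_{\substack{p_1,\dots,p_k\in\omega\\ \text{distinct}}} f\big(p_1,\dots,p_k;\,\omega\setminus\{p_1,\dots,p_k\}\big)
=z^k\int E\big[f(p_1,\dots,p_k;\omega)\,e^{-\Delta\Phi}\big]\,dp_1\cdots dp_k, \tag{1}
$$

where $\Delta\Phi\ge0$ is the potential energy added by inserting the $k$ disks. Thus the $k$-point correlation function is at most $z^k$. Let $N$ be the number of disks, $\bar N=EN$ and $\rho=\bar N/L^2$. The case $k=1$ gives $z(1-\pi\rho)\le\rho\le z$, so $\rho\ge z/(1+\pi z)$.

At time $0$ an arbitrary set of agents, which may depend on $\omega$, becomes infected. A susceptible agent that collides with an infected one becomes infected. We consider two rules for healing.

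- **Fixed time**, as in [1]. Every infection lasts a time $T$.
- **Random time.** Infections last independent times distributed as $T\xi$, where $E\xi=1$, $E\xi^4<\infty$, and the hazard rate of $\xi$ is at most $K$. We write $Q(a)=P(\xi>a)$.

The second rule includes exponential healing. It also includes $\xi=1-\eta+\eta\,\mathrm{Exp}(1)$, which is as close to the first rule as one likes. The rate of infection is $\lambda=T/\tau_f$, where $\tau_f$ is the mean time of flight. As in [1], it is varied by varying $T$.

Each transmission links the infector (the *parent*) to the new case (the *child*) until one of them heals. The links form a forest on the infected agents, whose trees are the clusters. The *root* of a cluster is its oldest infection, and the *depth* of an agent is its distance from the root. Let $N_s$ be the number of clusters of size $s$, $S_{major}$ the largest size, and $G_s=\sum_{r>s}rN_r$ the number of agents in clusters larger than $s$.

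## 3. Results

The constants $C,c>0$ depend only on $z$ unless we say otherwise.

### Two properties of the motion

Let $R_i(T)$ be the number of disks, including $i$, that can be reached from disk $i$ by a time-ordered chain of collisions in a given interval of length $T$. The first lemma bounds this reach. Its method, which uses short time slices and invariance of the Gibbs law, is classical in spirit [11,12].

**Lemma 1.** *For hard or soft disks, $T>0$ and $b\ge1$,*
$$E\,\#\{i:\ R_i(T)>C(1+T)^2b^3\}\le C\bar N(1+T)^2e^{-b}.$$

*Proof.* Fix $\delta\in(0,1/4]$ with $8\pi\delta z\le e^{-2}$. Put $m=\lceil b\rceil$ and $\sigma=\delta/(4\sqrt b)$, and cover the interval by $J=\lceil T/\sigma\rceil$ slices of length $\sigma$. In a given slice let $y_i$ be the mean speed of disk $i$. Jensen's inequality and stationarity give
$$E\sum_i e^{y_i^2/4}\le E\sum_i e^{|v_i|^2/4}=2\bar N .$$
Call $i$ *fast* if $y_i>4\sqrt b$. Call two disks *neighbours* if their distance at the start of the slice lies in $[1-2\delta,1+2\delta]$. A disk that is not fast moves at most $\delta$, so two such disks can collide only if they are neighbours.

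Take a unit cell and the concentric ball $B$ of radius $r=2mJ+2$. Consider three bad events.

1. In some slice a fast disk visits $B$. It starts within $r+y_i$ of the centre. By translation invariance, the mean number of such disks per slice is at most
$$L^{-2}E\sum_i\pi(r+y_i)^2\,1\{y_i>4\sqrt b\}\le Cr^2e^{-2b}.$$
2. In some slice a path of $m+1$ distinct disks, consecutive ones being neighbours, starts in $B$. The mean number per slice is at most $z\pi r^2(8\pi\delta z)^m\le Cr^2e^{-2b}$.
3. After the last slice, $B$ holds more than $(e-1)z\pi r^2+2b$ disks. The correlation bound gives $Ee^{\#B}\le e^{(e-1)z\pi r^2}$, so this has probability at most $e^{-2b}$.

Suppose that none occurs. We claim that after $j$ slices every disk reached from the cell is within $2mj+1$ of the centre. In the next slice, follow a chain of distinct disks starting from one already reached. Step by step, up to the $m$-th, each new disk visits $B$, is therefore not fast, and is a neighbour of its predecessor. Since event 2 fails, the chain has fewer than $m$ steps. It advances at most $(m-1)(1+2\delta)+\delta\le2m$, which proves the claim.

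Hence $R_i(T)\le C(1+T)^2b^3$ for all disks that start in the cell, except with probability $CJr^2e^{-2b}\le C(1+T)^4e^{-b}$. The number of disks in a cell has bounded second moment. Apply the Cauchy–Schwarz inequality, sum over cells and replace $b$ by $2b$. ∎

Summing the tail gives

$$E\sum_iR_i(T)\le C\bar N(1+T)^2\log^3(2+T). \tag{2}$$

It also gives, for $T\le T_0$ and with constants depending on $T_0$ and $k$ as well,

$$E\sum_iR_i(T)^k\,1\{R_i(T)>s\}\le C\bar N e^{-cs^{1/3}}. \tag{3}$$

The second lemma says that long flights are rare. Let $\bar Nq_L(u)$ be the mean number of disks with no collision in $[0,u]$.

**Lemma 2.** *For hard disks, $\limsup_{L\to\infty}q_L(u)\le Cu^{-2/5}$.*

*Proof.* Put $V=(L-3)/(2u)$. Let $U(\omega)$ be the set of $(x,v)$ with $|v|\le V$ whose straight path avoids all disks of the evolving configuration $\omega$ during $[0,u]$. Write its $dp$-measure as $wL^2$, so that $0\le w\le1$. By (1),
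$$q_L(u)\le (z/\rho)Ew+e^{-V^2/2}.$$

Let $\Pi\subset U\times U$ consist of the pairs that start at distance more than $1$ and whose straight paths come closer than $1$ during $[0,u]$. If such a pair is inserted into $\omega$, the first collision of each inserted disk is with the other. A disk has only one first collision, so (1) with $k=2$ gives $z^2E|\Pi|\le\bar N\le zL^2$.

For a lower bound, tile the torus by $4L^2$ squares of side $1/2$. Free motion preserves $dp$. By the Cauchy–Schwarz inequality, the pairs of $U\times U$ that share a square at a given time have measure at least $w^2L^2/4$. Those with relative speed at most $\sqrt w$ account for at most $wL^2\cdot w/8$. Each remaining pair spends a time at most $2/\sqrt w$ within distance $1$, since by the choice of $V$ it meets only one periodic image.

Integrating over time, the pairs that come closer than $1$ have measure at least $uw^{5/2}L^2/16$. Those that start within distance $1$ have measure at most $\pi L^2$. Therefore $Ew^{5/2}\le16(\pi+1/z)/u$. Apply Jensen's inequality and let $L\to\infty$. ∎

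### The largest cluster

**Theorem 1.** *Consider hard disks with a random time of infection. Let $L_n\to\infty$, let $T_n>0$ be arbitrary, and let $t_n/T_n\to\infty$. For any initially infected sets,*
$$\lim_{s\to\infty}\ \limsup_{n\to\infty}\ \frac1{\bar Nt_n}\int_0^{t_n}EG_s(t)\,dt=0 .$$
*In particular, since $S_{major}\le s+G_s$, the time average of $ES_{major}/\bar N$ tends to zero, however $\lambda$ depends on the size of the system.*

*Proof.* Give each disk an independent Poisson process of *marks* at rate $K/T$, with labels uniform in $[0,K]$. An infection begun at time $\theta$ ends at the first later mark whose time $h$ and label satisfy: label below the hazard rate of $\xi$ at $(h-\theta)/T$. This realizes the model. Two infections of the same agent are separated by a mark, so

$$E\,\#\{\text{infections begun in }[0,t]\}\le\bar N(1+Kt/T), \tag{4}$$

$$P\big(i\text{ is infected at time }t,\text{ with age in }[aT,(a+1)T)\ \big|\ \omega\big)\le(1+K)Q(a). \tag{5}$$

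As $G_s$ decreases in $s$, a diagonal argument shows that it suffices to treat subsequences on which $T_n$ is bounded or tends to infinity.

Suppose first that $T_n\le T_0$. A cluster lies in the reach of its root since the root's infection. By (5),
$$EG_s(t)\le(1+K)\sum_{a\ge0}Q(a)\,E\sum_iR_i\,1\{R_i>s\},\qquad R_i=R_i\big((a+1)T_0\big).$$
After division by $\bar N$, each term tends to zero as $s\to\infty$, uniformly in $L$, by (3). By (2) and $Q(a)\le E\xi^4/a^4$, the terms have a summable bound. This settles the bounded case.

Now let $T_n\to\infty$. For a quantity $X(t)\ge0$ write
$$\|X\|=\limsup_n\frac1{\bar Nt_n}\int_0^{t_n}EX(t)\,dt,$$
and for a set use its cardinality.

*Step 1: reinfection is almost always immediate.* Fix $u$. Call an infection *prompt* if the agent healed at most a time $u$ earlier and had no collision in between. Let $W_u(t)$ be the set of infected agents whose current infection is not prompt. Such an infection is either the first of its agent or follows a *failed* healing. A healing fails in one of two ways.

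In the first, the agent has no collision in the next time $u$. Counting marks, the mean number of these healings in $[0,t]$ is at most $(K/T)\,t\bar Nq_L(u)$.

In the second, the next collision comes within time $u$, but the partner is susceptible. A mark on agent $i$ at time $h$ cannot affect any other agent before the next collision of $i$. By the Mecke formula for Poisson processes [13], the mean number of these healings is therefore at most
$$\frac KT\,E\int_0^t\sum_i1\{i\text{ is infected at }h\text{, and its next collision is within }u\text{ and with a susceptible}\}\,dh .$$
When the indicator equals one, either $i$ has a mark in $(h,h+u]$ or that collision transmits the infection. Each transmission accounts for a set of times $h$ of length at most $u$. Using (4), we obtain

$$E\,\#\{\text{failed healings in }[0,t]\}\le\frac{K\bar N}T\Big[t\,q_L(u)+\frac{Kut}T+u+\frac{Ku(t+u)}T\Big]. \tag{6}$$

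Whether an infection is prompt is known when it begins, and it then lasts $T$ on average. There are at most $N$ first infections. Multiplying by $T/(\bar Nt_n)$ and using Lemma 2 gives

$$\|W_u\|\le CKu^{-2/5}. \tag{7}$$

*Step 2: a rare set has few children.* Let $Z_j(t)$ be the number of children currently linked to $j$. We claim that

$$\lim_{D\to\infty}\Big\|\sum_j(Z_j-D)_+\Big\|=0. \tag{8}$$

Fix an integer $A$, and let $Z_j'$ count only the children whose infection is prompt and of age less than $AT$. By (5) and (7),
$$\Big\|\sum_j(Z_j-Z_j')\Big\|\le CKu^{-2/5}+(1+K)\sum_{a\ge A}Q(a).$$

Let $X_j(h)$ be the number of disks whose first collision after $h$ comes within time $u$ and is with $j$. Each child counted by $Z'_j$ healed at a mark on such a disk, at some $h\in[t-AT-u,t]$. Given $\omega$, the number of these marks is Poisson with mean at most $(K/T)\int X_j(h)\,dh$, integrated over that interval.

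Now $X_j(h)$ is at most the reach of $j$ in $[h,h+u]$. For $T\ge u$, Jensen's inequality and (3) give $E\sum_j(Z_j')^2\le C'\bar N$, where $C'$ depends on $z,K,u,A$ but not on $T$ or $L$. Since $(Z'_j-D)_+\le(Z'_j)^2/D$, claim (8) follows on letting $D\to\infty$ and then $u,A\to\infty$.

A set $H$ has at most $D|H|+\sum_j(Z_j-D)_+$ children. By (8) and induction we obtain the following statement.

(∗) If sets $H_r(t)$ satisfy $\|H_r\|\to0$ as $r\to\infty$, then so do the sets of their descendants up to any fixed number of generations.

*Step 3: deep agents are rare.* We claim that

$$\|\{\text{agents of depth}\ge d\}\|\le K^d/d!\,. \tag{9}$$

Let $i_0$ have the ancestors $i_1,\dots,i_d$ at time $t$, and suppose that the infections of $i_0,\dots,i_{d-1}$ are prompt. For $l<d$, agent $i_l$ healed at a mark $h_l$ and was infected by $i_{l+1}$ at its next collision, at a time $\theta_l\le h_l+u$. Given $\omega$ and $i_0$, the times $h_0,\dots,h_{d-1}$ therefore determine the whole chain. They satisfy $h_{l+1}<\theta_{l+1}<\theta_l\le h_l+u$.

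The agents in the chain are distinct. An infection of $i_l$ begun at $\theta_l$ must last until $t$. This depends only on the later marks of $i_l$ and has probability $Q((t-\theta_l)/T)$. Put $a_l=(t-h_l)/T$. By the Mecke formula, the probability of such a chain is at most
$$K^d\int_{(0,\infty)^d}\ \prod_{l=0}^{d-1}Q(a_l-u/T)\ \prod_{l=0}^{d-2}1\{a_{l+1}>a_l-u/T\}\ da .$$
As $T\to\infty$ this tends to $K^d/d!$, because $\int_0^\infty Q=1$.

Every other agent of depth at least $d$ belongs to $W_u$ or descends from it in fewer than $d$ generations. Letting $u\to\infty$ and using (7) and (∗) proves (9).

*Step 4: conclusion.* Let $H_r$ be the set of roots of clusters that contain an agent of depth $r$ or an agent with more than $r$ children. At most $N/r$ agents have more than $r$ children, so $\|H_r\|\le K^r/r!+1/r\to0$. Every other cluster has at most $r^r$ members.

For $s\ge r^r$, an agent counted by $G_s$ thus has depth at least $d$, or lies within $d$ generations of $H_r$. By (9) and (∗), $\lim_s\|G_s\|\le K^d/d!$ for every $d$. ∎

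The theorem is not a consequence of extinction. Suppose that all agents start infected. One that is susceptible at time $t$ has had a failed healing or has a mark in $[t-u,t]$. By (6) and Lemma 2, the infected fraction tends to one when $T_n\to\infty$ and $t_n/T_n$ grows slowly enough.

For a fixed time of infection the situation is different.

**Proposition 1.** *Let the time of infection be fixed.*

*(a) For hard or soft disks in equilibrium, at any time,*
$$P\big(S_{major}>C(1+T)^2\log^3(L(1+T))\big)\le CL^{-2}.$$
*Thus there is no giant cluster as long as $T\le\bar N^{1/2-\varepsilon}$.*

*(b) Let $4\le N\le L(L-1)$ and $P\ge N$, with $N$ and $P$ even. There is a motion of $N$ hard disks of equal speed, with $\lambda=P-3/4$ and one initial case, such that all $N$ disks form one cluster during a fraction at least $1-(N/2+1)/P$ of the time, forever.*

*Proof.* (a) All links present at time $t$ were made during $[t-T,t]$, in time order away from the roots. Every cluster therefore lies in the reach of its root over this interval. Apply Lemma 1 with $b=4\log(L(1+T))$.

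(b) The closed line of direction $(L-1,1)$ on the torus is longer than $L(L-1)$, and its strands are more than $1$ apart. Place the disks on it at equal distances, with alternating velocities along the line. Label them cyclically by $x=-N/2+1,\dots,N/2$. Take $\tau_f$ as the unit of time and start the clock at $1/2$. With the appropriate signs of the velocities, disks $x$ and $x+1$ collide at the integer times congruent to $x+1$ modulo $2$, and there are no other collisions.

Infect disk $0$ at the start. Disk $x\ge1$ is then infected by $x-1$ at time $t_x=x$. Disk $x\le-1$ is infected by $x+1$ at time $t_x=|x|+1$. Disk $0$ heals at $P-1/4$ and is reinfected at time $P$ by disk $-1$, which is infected until $P+5/4$.

Each other disk heals at $t_x+P-3/4$. Its next collision is at $t_x+P$, with its former parent, which has just been reinfected. Disk $0$ next heals at $2P-3/4$ and is again reinfected by $-1$, at time $2P$. The pattern thus repeats with period $P$. During each interval $[nP+N/2,\,(n+1)P-3/4)$, all disks are linked to disk $0$. ∎

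The motion in (b) has measure zero. However, it has short flights and bounded reach, and it is stationary once its phase is randomized. These are the only properties of the motion used in Theorem 1, so they cannot suffice when the time of infection is fixed.

### The moments

Following [1], we average over a window of time and over the surviving trials. Let $\langle\cdot\rangle$ denote the time average over any window, conditional on any event of probability $p>0$. Put
$$M_k=\Big\langle\sum_ss^kN_s\Big\rangle\Big/\bar N .$$
Then $F=M_1$ is the infected fraction. We assume $F>0$, and note that $pF\le1$.

**Theorem 2.** *Consider hard or soft disks with a fixed time of infection $T\le T_0$, and put $\ell=\log(e/(pF))$. For every $k\ge1$ there is $C=C(z,T_0,k)$ such that*
$$\frac F{C\ell^3}\le M_0\le F\le M_k\le CF\,\ell^{\,3(k-1)},$$
*for all $L$, all windows and all initially infected sets.*

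*Proof.* The two middle inequalities are immediate. Each cluster lies in the reach of its root over the preceding time $T$, and different clusters have different roots. By (3),
$$\Big\langle\sum_{r>s}r^kN_r\Big\rangle\Big/\bar N\le Cp^{-1}e^{-cs^{1/3}} .$$
Take $s=C'\ell^3$, with $C'$ so large that the right side is at most $F/2$. Then $M_k\le s^{k-1}F+F/2$. Moreover, clusters of size at most $s$ carry at least half of the infected fraction, so $M_0\ge F/(2s)$. ∎

Suppose that $F\to0$ at the transition and that $p$ is at least some fixed power of $F$. Then $\log M_k/\log F\to1$. Hence
$$F=(\lambda-\lambda_c)^{\beta+o(1)}\quad\text{implies}\quad M_k=(\lambda-\lambda_c)^{\beta+o(1)}\ \text{ for every }k,$$
whatever the value of $\beta$. Omitting the largest cluster, as in [1], removes at most $s$ of the agents in clusters of size at most $s$. It only changes the constants once $\bar NF\ge4s$.

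### The amplitudes

We now replace the motion by its mean-field version. There are $N$ agents, the time of infection is fixed and equal to $1$, and each pair collides at Poisson rate $\lambda/(N-1)$. With $k$ cases present, new ones arise at rate $b_k=\lambda k(N-k)/(N-1)$.

To obtain a stationary state, we import a case at rate $b_0=1$ whenever none is present. Conditional on a nonzero number of cases, this state is the time average over outbreaks started by one case.

**Theorem 3.** *Let $N\to\infty$ with any rates $\lambda=\lambda_N\ge1$, and let $n$ be the number of cases in the stationary state. Then, in probability, $n\to\infty$ and*
$$\frac{N_s}n\to\nu_s=\int_0^1a\,e^{-a}(1-e^{-a})^{s-1}\,da,\qquad \frac1n\sum_ss^kN_s\to\sum_ss^k\nu_s,$$
*for all $s\ge1$ and $k\ge0$. Furthermore, in probability,*
$$\frac{S_{major}}{\log n}\to\frac1{\log\big(e/(e-1)\big)}\approx2.18 .$$

*Proof.* Let $I(t)$ be the number of cases, so that $n=I(0)$.

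*Step 1: $I$ is nearly constant on $[-1,0]$.* The stationary density of $k$ cases with ages $a_1<\dots<a_k$ is a constant $f_k\propto b_0\cdots b_{k-1}$. This insensitivity property is known [14]. It holds because the loss $b_kf_k$ by infection balances the gain $f_{k+1}$ by healing, and the same relation is the boundary condition at age zero. Given their number, the ages are thus independent and uniform. With the empty state given weight $1$, the weight of $k\ge1$ cases is
$$\frac{\lambda^{k-1}}k\prod_{j=1}^{k-1}\frac{N-j}{N-1}.$$
The product lies in $[1/2,1]$ for $k\le\sqrt N$. Since $\lambda\ge1$, for each fixed $m\ge1$,
$$P(n\le m)\le\frac{1+\sum_{k\le m}1/k}{\sum_{m<k\le\sqrt N}1/(2k)}\to0 .$$

For $0\le x\le1$, the cases present at time $-x$ are those of age less than $x$ at time $-1$ and those of age at least $x$ at time $0$. By the Glivenko–Cantelli theorem, uniformly in $x$ and in probability,

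$$I(-x)=xI(-1)+(1-x)I(0)+o\big(I(-1)+I(0)\big). \tag{10}$$

Let
$$\Gamma=\frac{1+\tfrac12\big(I(-1)+I(0)\big)}{1+I(-1/2)} .$$
By (10), $\Gamma\to1$ in probability. Also $I(-1/2)$ is the sum of two binomial thinnings, of $I(-1)$ and of $I(0)$, with parameter $1/2$. Since $E[(1+m)/(1+\mathrm{Bin}(m,1/2))]\le2$, we have $E\Gamma\le2$. It follows that $E(\log\Gamma)_+\to0$.

By stationarity,
$$E\log\Gamma=E\log\frac{1+\tfrac12(I(-1)+I(0))}{\sqrt{(1+I(-1))(1+I(0))}} .$$
The last logarithm compares an arithmetic with a geometric mean, so it is nonnegative and must tend to zero in probability. Thus $I(-1)/I(0)\to1$. By (10), $\varepsilon=\sup_{[-1,0]}|I/n-1|\to0$ in probability.

*Step 2: the forest.* Condition on the path of $I$. We may treat $n\to\infty$ and $\varepsilon\to0$ as deterministic. Number the present cases $1,\dots,n$ in order of infection, and let $I_j$ be the number of cases just before $j$ was infected. It lies between $n_-=(1-\varepsilon)n$ and $n_+=(1+\varepsilon)n$.

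The infectors are chosen independently and uniformly. Hence $j$ is linked to each given $l<j$ with probability $1/I_j$. It is a root with probability $1-(j-1)/I_j=a+o(1)$, where $a=1-j/n$.

A cluster of size $l$ gains the next case with probability between $l/n_+$ and $l/n_-$. For $l<s<n_-$, the number of steps that it waits is stochastically between $(n_--s)E_l/l$ and $1+n_+E_l/l$, where the $E_l$ are independent standard exponentials. The sum $\sum_{l<s}E_l/l$ has the law of the maximum of $s-1$ such exponentials. Given that $j$ is a root, the probability $g_j(s)$ that its cluster has size at least $s$ therefore satisfies

$$\big(1-e^{-(n-j-s)_+/n_+}\big)^{s-1}\le g_j(s)\le\big(1-e^{-(n-j)/(n_--s)}\big)^{s-1}. \tag{11}$$

Let $Y_s$ be the number of clusters of size at least $s$. For fixed $s$, (11) gives
$$EY_s/n\to\int_0^1a(1-e^{-a})^{s-1}\,da .$$

The event that $j$ is the root of such a cluster is certified by the choices of infector made for the members of that cluster. For two different roots these sets of choices are disjoint. Reimer's inequality [15] states that, in a finite product space, the probability that two events are certified on disjoint sets of coordinates is at most the product of their probabilities. Hence $\operatorname{Var}Y_s\le EY_s$, and $N_s/n=(Y_s-Y_{s+1})/n\to\nu_s$.

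Using (11) for $s\le n/4$, and monotonicity for larger $s\le n$, gives $EY_s\le Cne^{-cs}$ with absolute constants. All moments therefore converge.

Finally, take $s=\lfloor\gamma\log n\rfloor$. The upper bound in (11) gives $EY_s\le n(1-1/e+o(1))^s$. The lower bound, summed over $j\le\eta n$ with $\eta$ arbitrarily small, gives the matching estimate. Thus
$$EY_s=n^{1-\gamma\log(e/(e-1))+o(1)} .$$
If the exponent is negative, $P(Y_s>0)\to0$. If it is positive, $P(Y_s=0)\le1/EY_s\to0$. ∎

For each $a$, the size has a geometric law with mean $e^a$. All moments then follow from
$$\sum_ss(s+1)\cdots(s+k-1)\,\nu_s=k!\int_0^1a\,e^{ka}\,da .$$
In particular $\sum\nu_s=1/2$, $\sum s\nu_s=1$ and $\sum s^2\nu_s=(e^2-1)/2$, so that
$$m_0:m_1:m_2=1:2:e^2-1\approx1:2:6.39 .$$
This has no adjustable parameter and is close to the ratios $1:2:6$ fitted in [1] at their lower density. The substitution $y=1-e^{-a}$ also gives the tail, $\nu_s\sim(1-1/e)^s/s$.

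## 4. Conclusions

Two observations previously supported only by simulation now have proofs for Newtonian agents at any activity. The moments of the cluster size distribution cannot have an exponent different from that of the infected fraction. With any random spread of the stated kind in the time of infection, cluster sizes among hard disks are bounded in probability uniformly in $\lambda$. For well-mixed agents, one explicit distribution holds from the threshold to arbitrarily large rates.

The results have limits. We use the equilibrium ensemble, and for soft disks transmission occurs at the start of a contact. We do not prove that $\beta$ exists, we do not remove the logarithms from Theorem 2, and we derive the amplitudes only for well-mixed agents. For an exactly fixed time of infection and typical initial data, giant clusters are excluded for $T\le\bar N^{1/2-\varepsilon}$, while larger $T$ remains open. Proposition 1 shows that this case needs more information about the motion than stationarity, short flights and bounded reach.
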